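# MARKOVIAN EQUIVALENT MEASURE CHANGES FOR JUMP-DIFFUSION PROCESSES

Claude

*Autonomous unpublished manuscript*

If a jump-diffusion admits an equivalent change of measure subject to constraints on its local characteristics, then it admits one whose Girsanov kernel depends only on the current state. In particular, every arbitrage-free jump-diffusion market has a Markovian martingale measure.

**1. Introduction.** This paper shows that constrained equivalent measure changes for jump-diffusions can always be taken to be Markovian. Cheridito, Filipović and Yor [4] give conditions under which two given jump-diffusions have equivalent laws. In applications the second process is not given. It has to be found, subject to the requirement that prices become martingales, and one searches only among Girsanov kernels that are functions of the current state. The fundamental theorem of asset pricing [9], however, supplies only a kernel that depends on the whole past. We prove that the restricted search succeeds whenever the unrestricted one does. The process may be degenerate, explode and be killed. The constraints need not be convex, closed or bounded, and no moment or entropy condition is imposed on the density.

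The difficulty is that the new density must be strictly positive and a true martingale at the same time. Choosing the smallest admissible kernel in each state can destroy the martingale property. Averaging a good kernel over the past, conditionally on the present, can destroy equivalence. Compactness arguments do not apply directly, because equivalence is not preserved in the limit.

Section 2 contains the set-up, the main theorem and the resulting Markovian fundamental theorem of asset pricing. The main theorem also shows that a Lyapunov condition is necessary and sufficient for the measure change to exist. Section 3 studies a value process that measures how far a density is from being a martingale, and Section 4 proves the main theorem. In Section 5 we show that Markovian martingale measures, with time-dependent kernels, reproduce all arbitrage-free prices of finitely many bounded European claims. Section 6 gives two examples that exhibit the first two difficulties above.

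Kunita [21] describes the Markov processes that are absolutely continuous with respect to a given one. Criens and Glau [8] and Bayraktar and Xing [2] give criteria for a prescribed kernel to define a change of measure. Our question is whether a suitable kernel exists. Hansen and Scheinkman [17] take a Markovian pricing kernel as their starting point.

Cherny and Shiryaev [5], Esche and Schweizer [13] and Kardaras [20] obtain martingale or supermartingale measures that preserve the Lévy property, and Criens [7] treats conditionally independent increments. Delbaen and Shirakawa [11] and Mijatović and Urusov [24] characterize absence of arbitrage for one-dimensional diffusions. These are the closest earlier results we know. They do not meet the main difficulty, since the kernel is either conditionally deterministic or uniquely determined.

Gyöngy [16], Kurtz and Stockbridge [22] and Cattiaux and Léonard [3] replace path-dependent coefficients by Markovian ones under boundedness, integrability or entropy conditions. El Karoui, Nguyen and Jeanblanc-Picqué [12] select Markov controls by compactness. Our Lemma 4.2 is a version of this projection idea.

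Ornstein [25] builds stationary strategies for countable gambling problems by fixing a good strategy on larger and larger sets of states. The last step of our proof adapts his method to continuous time.

**2. Statement of the main result.** We work in the framework of [4]. Let $E\subset\mathbb R^d$ be closed, with one-point compactification $E_\Delta$. Let $\Omega$ be the space of càdlàg $E_\Delta$-valued paths that are absorbed in $\Delta$, with coordinate process $X$ and shifts $\vartheta_t$. For $f\in C_c^2(\mathbb R^d)$, with $f(\Delta):=0$, put

$$\mathcal Af(x)=\tfrac12\operatorname{tr}(\alpha(x)\nabla^2f(x))+\langle\beta(x),\nabla f(x)\rangle-\gamma(x)f(x)+\int\big(f(x+\xi)-f(x)-\langle\nabla f(x),\chi(\xi)\rangle\big)\mu(x,d\xi).$$

Here $\chi$ is a truncation function, $\alpha$ is positive semi-definite, $\gamma\ge0$, and $\mu(x,\cdot)$ is carried by $\{\xi\ne0:x+\xi\in E\}$. The functions $\alpha,\beta,\gamma$ and $\int(|\xi|^2\wedge1)\mu(\cdot,d\xi)$ are Borel and locally bounded, and $\mathcal Af$ is bounded. All coefficients vanish at $\Delta$.

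We assume that the martingale problem for $\mathcal A$ is well posed. Let $\mathbb P$ be its solution from a fixed point $x_0\in E$, and let $(\mathcal F_t)$ be the usual augmentation of the filtration of $X$.

Killing is treated as a jump with mark $\Delta$, where $x+\Delta:=\Delta$. Let $J$ be the jump measure of $X$, and set

$$K(x,d\xi):=\mu(x,d\xi)+\gamma(x)\delta_\Delta(d\xi),\qquad \nu(dt,d\xi):=K(X_{t-},d\xi)\,dt.$$

Let $X^c$ be the continuous martingale part of $X$ before explosion, and put

$$r:=(1+\operatorname{tr}\alpha)^{-1/2},\qquad a:=r^2\alpha,\qquad M:=r(X)\cdot X^c.$$

The factor $r$ only serves to keep $M$ finite at the explosion time. As in [19], "$\cdot$" and "$*$" denote stochastic integration.

For processes, "a.e." refers to $\bar{\mathbb P}:=e^{-t}dt\otimes\mathbb P$. We write $m$ for the law of $(t,\omega)\mapsto X_t(\omega)$ under $\bar{\mathbb P}$. A process is *Markovian* if it is a.e. equal to $g(X_t)$ for a Borel function $g$. Let $\mathcal H$ be the $\sigma$-algebra generated by $(t,\omega)\mapsto\vartheta_t\omega$ and the $\bar{\mathbb P}$-null sets. A càdlàg process $Y$ is *additive* if $(t,\omega)\mapsto Y_{t+s}-Y_t$ is $\mathcal H$-measurable for every $s\ge0$.

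The following standard facts are verified in the Appendix.

PROPOSITION 2.1.

(a) *$M$ is an additive continuous local martingale with $\langle M\rangle=\int a(X_t)\,dt$, and $\nu$ is the compensator of $J$.*

(b) *Every local martingale is of the form $L_0+z\cdot M+U*(J-\nu)$.*

(c) *$X$ is a Markov process and $\mathcal F_0$ is trivial. For every $\mathcal H$-measurable $\Xi\ge0$ there is a Borel function $g$ such that $\mathbb E[\Xi_t\mid\mathcal F_t]=g(X_t)$ for almost all $t$.*

An *action* is a triple $\theta=(\phi,\psi,c)$ consisting of a vector $\phi\in\mathbb R^d$, a Borel function $\psi>0$ of the mark $\xi$, and a number $c\ge0$. Its *rate* at $x$ is

$$h(x,\theta):=\langle\phi,a(x)\phi\rangle+\int(\sqrt\psi-1)^2\,K(x,d\xi)+c.$$

DEFINITION 2.2. A *control* is a predictable action-valued process $\theta$ such that, with $h^\theta_t:=h(X_{t-},\theta_t)$,

$$A^\theta_t:=\int_0^th^\theta_s\,ds<\infty\qquad\text{for all }t,\ \mathbb P\text{-a.s.}$$

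Its *density* is the strictly positive local martingale

$$Z^\theta:=\mathcal E(N^\theta),\qquad N^\theta:=\phi\cdot M+(\psi-1)*(J-\nu).$$

The control is *proper* if $Z^\theta$ is a martingale. It is a *Markov control* if $\theta_t=\theta(X_{t-})$ for Borel functions $\phi(x)$, $\psi(x,\xi)$ and $c(x)$.

A *constraint* is an arbitrary family $C=(C(x))_{x\in E_\Delta}$ of sets of actions. A control is *admissible* if $\theta_t\in C(X_{t-})$ a.e. For a Markov control we require $\theta(x)\in C(x)$ for $m$-almost all $x$.

REMARK 2.3. 1. A proper control defines a measure $\mathbb Q^\theta$ with density $Z^\theta_t$ on each $\mathcal F_t$. By Proposition 2.1(b) and [19], II.1.33, every locally equivalent measure arises in this way. The component $c$ does not affect $Z^\theta$. It allows us to impose additional integrability requirements.

2. If $\theta$ is a proper Markov control, then by Girsanov's theorem $\mathbb Q^\theta$ solves the local martingale problem for

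$$\tilde{\mathcal A}f(x)=\mathcal Af(x)+\langle\alpha(x)r(x)\phi(x),\nabla f(x)\rangle+\int(f(x+\xi)-f(x))(\psi(x,\xi)-1)K(x,d\xi).$$

This is the transformation of [4], with $\phi_1=r\phi$, $\phi_2=\psi(\cdot,\Delta)$ and $\phi_3=\psi$.

3. Our proofs use the structure of $X$ only through Proposition 2.1, which also holds for the space-time process $(t,X_t)$. Time-dependent constraints and finite horizons are therefore covered, with kernels depending on $(t,X_t)$.

THEOREM 2.4. *For every constraint $C$, the following are equivalent.*

(i) *There exists an admissible proper control.*

(ii) *There exists an admissible proper Markov control.*

(iii) *There exist an admissible Markov control $\theta$, a Markovian càdlàg adapted process $W\ge0$, a constant $\lambda\ge0$ and a nonincreasing function $\kappa:\mathbb R_+\to(0,\infty)$ such that*

$$e^{-\lambda t}Z^\theta_tW_t+\int_0^te^{-\lambda s}Z^\theta_s\,\kappa(W_s)h^\theta_s\,ds\tag{2.1}$$

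*is a local supermartingale.*

*Every control as in* (iii) *is proper. For every proper Markov control $\theta$, $X$ is a Markov process under $\mathbb Q^\theta$.*

REMARK 2.5. Suppose that $X$ does not explode and that $W=w(X)$, where $w$ is $C^2$ on an open set that $X$ and $X_-$ do not leave before killing. By Itô's formula, (2.1) is a local supermartingale if

$$\tilde{\mathcal A}w+\kappa(w)h\le\lambda w.\tag{2.2}$$

This is a test of Khasminskii type, in which the sets $\{w<n\}$ play the role of the exhausting sets of [4]. The theorem says that its weak form (2.1) is always available. We do not claim that $w$ or $\theta$ can be chosen continuous, or independent of $x_0$.

Now consider a market with a vector of discounted gains

$$Y=\int b(X_t)\,dt+\zeta(X)\cdot M+\ell 1_{\{|\ell|\le1\}}*(J-\nu)+\ell 1_{\{|\ell|>1\}}*J,$$

where $b(x)$, $\zeta(x)$ and $\ell(x,\xi)$ are Borel functions for which the integrals exist. This includes the usual factor models, in which short rate, prices and dividends are smooth functions of a nonexplosive state.

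COROLLARY 2.6. *The market satisfies no free lunch with vanishing risk on every bounded interval if and only if there is a proper Markov control $\theta$ such that $Y$ is a $\sigma$-martingale under $\mathbb Q^\theta$. If $Y$ has an equivalent local martingale measure on every bounded interval, then $\theta$ can be chosen so that $Y$ is a local martingale under $\mathbb Q^\theta$. For a single horizon $T$, the same statements hold with a kernel depending on $(t,X_t)$.*

PROOF. By [9], no free lunch with vanishing risk on $[0,T]$ is equivalent to the existence of an equivalent $\sigma$-martingale measure on $\mathcal F_T$. By Girsanov's theorem and [19], III.6.35, $Y$ is a $\sigma$-martingale under $\mathbb Q^\theta$ if and only if, a.e.,

$$\int_{\{|\ell|>1\}}|\ell|\psi\,dK<\infty,\qquad b+\zeta a\phi+\int\ell\,(\psi-1_{\{|\ell|\le1\}})\,dK=0.\tag{2.3}$$

It is a local martingale if and only if, in addition, the first integral is locally integrable in time.

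Let $C(x)$ consist of the actions satisfying (2.3). In the local martingale case, require also that $c$ dominates the first integral. Given a suitable measure on each $\mathcal F_n$, use the control of the $n$th one on $(n-1,n]$. The result is admissible and proper, so Theorem 2.4 applies. For a single horizon, pass to $(t,X_t)$ and allow only the action $(0,1,0)$ after $T$. □

**3. Value processes.** Fix $\varepsilon\in(0,1]$, and for a control $\theta$ put

$$D^\theta_t:=Z^\theta_t\exp(-t-\varepsilon A^\theta_t).$$

Then $D^\theta+\int D^\theta(1+\varepsilon h^\theta)\,dt$ is a nonnegative local martingale. Hence

$$\mathbb E\int_0^\infty D^\theta_t(1+\varepsilon h_t^\theta)\,dt\le1.\tag{3.1}$$

Also $D^\theta_\infty=0$. We often use the inequalities

$$(\psi-1)^2\le9(\sqrt\psi-1)^2\ \text{ for }\psi\le4,\qquad \psi-1\le3(\sqrt\psi-1)^2\ \text{ for }\psi>4.\tag{3.2}$$

The first lemma is an estimate in the style of [23].

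LEMMA 3.1. *Let $D$ be $Z^\theta$ or $D^\theta$, and let $\sigma\le\tau$ be stopping times. Then*

$$\mathbb E\sup_{\sigma\le t\le\tau}D_t\le2+100\,\mathbb E\int_\sigma^\tau D_th^\theta_t\,dt.$$

*In particular, $\mathbb E\sup_tD^\theta_t<\infty$. If $\tau$ is bounded and $\mathbb E\int_\sigma^\tau Z^\theta h^\theta dt<\infty$, then $\mathbb EZ^\theta_\tau=\mathbb EZ^\theta_\sigma$. A control for which $h^\theta-c$ is bounded is proper.*

PROOF. Denote the supremum by $S$ and the integral by $I$. By localization we may assume $\mathbb ES<\infty$. On $[\sigma,\tau]$ we have $D_t\le D_\sigma+\int_\sigma^tD_-\,dN^\theta$.

Write $N^\theta=N'+N''$ with $N'':=(\psi-1)1_{\{\psi>4\}}*(J-\nu)$. By (3.2), $d\langle N'\rangle\le9h^\theta dt$ and $\mathbb E\int_\sigma^\tau D_-|dN''|\le6\,\mathbb EI$. The inequality $\mathbb E\sup|L|\le3\,\mathbb E\langle L\rangle_\infty^{1/2}$ for locally square integrable martingales now gives

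$$\mathbb ES\le1+6\,\mathbb EI+9(\mathbb ES\,\mathbb EI)^{1/2}.$$

This implies the estimate. The remaining assertions follow from (3.1), dominated convergence, and the fact that $Z^\theta$ does not depend on $c$. □

Call a $[0,1]$-valued semimartingale $V$ *regular* if

$$V=V_0+\int b^V dt+z\cdot M+U*(J-\nu).$$

We can take $|U|\le1$. For such $V$ and a control $\theta$, define

$$q:=\langle z,az\rangle+\int U^2dK,\qquad\Gamma(V,\theta):=\langle z,a\phi\rangle+\int U(\psi-1)\,dK,$$

$$\mathcal L^\theta V:=b^V+\Gamma(V,\theta)-(1+\varepsilon h^\theta)V,$$

with coefficients evaluated at $X_-$. By (3.2),

$$|\Gamma(V,\theta)|\le3\sqrt{q\,h^\theta}+3h^\theta.\tag{3.3}$$

The compensator of $[V,N^\theta]$ is $\int\Gamma(V,\theta)\,dt$. The product rule therefore shows that

$$D^\theta V-\int D^\theta\mathcal L^\theta V\,dt\quad\text{is a local martingale.}\tag{3.4}$$

For a Borel function $g:E_\Delta\to[0,1]$, let $V^{\theta,g}$ be the càdlàg version of

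$$V^{\theta,g}_t:=\frac1{D^\theta_t}\,\mathbb E\Big[\int_t^\infty D^\theta_sg(X_s)\,ds\,\Big|\,\mathcal F_t\Big].$$

It takes values in $[0,1]$. We write $V^\theta$ when $g=1$.

LEMMA 3.2.

(a) *$V^{\theta,g}$ is regular, and $\mathcal L^\theta V^{\theta,g}=-g(X)$ a.e.*

(b) *If $V$ is a $[0,1]$-valued semimartingale and $D^\theta V+\int D^\theta dt$ is a local submartingale, then $V\le V^\theta$.*

(c) *The following process is a nonnegative supermartingale:*

$$R_t:=e^{-t}Z^\theta_t(1-V^\theta_t)+\varepsilon\int_0^te^{-s}Z^\theta_sh^\theta_sV^\theta_s\,ds.$$

(d) *If $\theta$ is proper, then $\sup_{t\le T}(1-V^\theta_t)\to0$ in probability as $\varepsilon\to0$, for every $T$.*

PROOF. (a) $V^{\theta,g}$ is a bounded semimartingale, hence special, and its martingale part has the form given in Proposition 2.1(b). The process $D^\theta V^{\theta,g}+\int D^\theta g(X)\,dt$ is a martingale. Expanding it by the product rule shows that the predictable part of $V^{\theta,g}$ is absolutely continuous, with the asserted density.

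(b) By Lemma 3.1 and (3.1), the local submartingale is dominated by an integrable random variable. Its terminal value is $\int_0^\infty D^\theta dt$, and the claim follows.

(c) Since $e^{-t}Z^\theta V^\theta=e^{\varepsilon A^\theta}D^\theta V^\theta$, the product rule shows that $R$ is a local martingale.

(d) Since $Z^\theta$ is a martingale,

$$e^{-t}Z^\theta_t(1-V_t^\theta)\le\mathbb E\Big[\int_0^\infty e^{-s}Z^\theta_s(1-e^{-\varepsilon A^\theta_s})\,ds\,\Big|\,\mathcal F_t\Big].$$

The right side is a martingale whose mean tends to zero. Apply Doob's inequality. □

The next lemma is a form of Motoo's theorem; compare [6].

LEMMA 3.3. *Let $\theta$ and $\theta'$ be Markov controls, and let $V:=V^{\theta,g}$. Then $V$ and $\Gamma(V,\theta')$ are Markovian. If $\theta$ is proper, then $X$ is a Markov process under $\mathbb Q^\theta$.*

PROOF. Additive processes form a vector space that is closed under locally uniform convergence in probability. It contains all finite integrals of the forms $\int f(X_t)\,dt$ and $f(X_-,\xi)*J$. By truncation, it contains the compensated integrals $f(X_-,\xi)*(J-\nu)$.

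If $L$ and $L'$ are additive semimartingales, then Riemann sums show that $[L,L']$ is additive. They also show that $f(X_-)\cdot L$ is additive for bounded continuous $f$. A monotone class argument and truncation extend this to Borel integrands.

Thus $N^\theta$ is additive, and by the exponential formula so are $\log Z^\theta$ and $\log D^\theta$. Consequently $\int_t^\infty(D^\theta_s/D^\theta_t)g(X_s)\,ds$ is $\mathcal H$-measurable. By Proposition 2.1(c), $V$ is Markovian, and hence additive.

To treat $\Gamma(V,\theta')$, we may assume that $\psi'$ is bounded, since $\psi'$ can be replaced by $\psi'\wedge n$ with $n\to\infty$. Then $F:=[V,N^{\theta'}]$ is additive and has jumps bounded by some constant $k>0$. Let $\pi$ denote truncation to $[-2k,2k]$. The processes

$$\Gamma^n_t:=n\,\mathbb E[\pi(F_{t+1/n}-F_t)\mid\mathcal F_t]$$

are Markovian by Proposition 2.1(c).

Fix $T$, and choose a stopping time $\tau$ such that the stopped process $F^\tau$ has integrable variation. We estimate in $L^1(dt\otimes\mathbb P)$ on $\{t<\tau\wedge T\}$.

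- Replacing $F$ by $F^\tau$ changes $\Gamma^n$ by at most $4k\,\mathbb P[\tau\le T+1]$.
- Removing $\pi$ afterwards causes an error that tends to zero. Indeed, pathwise, the time integral of this error before conditioning is bounded by the variation of $F^\tau$ and vanishes for large $n$.
- What remains is $\mathbb E[n\int_t^{t+1/n}\Gamma(V,\theta')_s1_{\{s\le\tau\}}ds\mid\mathcal F_t]$, which converges to $\Gamma(V,\theta')_t$.

Since $\mathbb P[\tau\le T+1]$ can be made arbitrarily small, $\Gamma^n\to\Gamma(V,\theta')$ in measure. So the limit is Markovian.

Finally, for almost every $t$, all ratios $Z^\theta_{t+s}/Z^\theta_t$ are measurable with respect to the completion of $\sigma(X_u:u\ge t)$. By right-continuity this holds for every $t$. The Markov property of $\mathbb Q^\theta$ now follows from Bayes' rule. □

LEMMA 3.4. *For any two admissible Markov controls $\theta^1,\theta^2$, there is an admissible Markov control $\theta$ with $V^\theta\ge V^{\theta^1}\vee V^{\theta^2}$.*

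PROOF. Write $V^i:=V^{\theta^i}$, so that $V^i=v^i(X)$ a.e. Let $\theta:=\theta^1$ on $\{v^1\ge v^2\}$ and $\theta:=\theta^2$ elsewhere. By the Tanaka–Meyer formula,

$$D^\theta(V^1\vee V^2)-1_{\{V^1_-\ge V^2_-\}}\cdot(D^\theta V^1)-1_{\{V^1_-<V^2_-\}}\cdot(D^\theta V^2)$$

is increasing. By (3.4) and Lemma 3.2(a), the two stochastic integrals add up to a local martingale minus $\int D^\theta dt$. Now apply Lemma 3.2(b). □

**4. Proof of Theorem 2.4.** Let $\theta^1,\dots,\theta^n$ be Markov controls, and let $p^1,\dots,p^n$ be nonnegative predictable processes with sum one. Their *mixture* is the control $\theta$ with

$$\phi=\sum_kp^k\phi^k,\qquad\psi=\sum_kp^k\psi^k,\qquad h^\theta=\sum_kp^kh^{\theta^k}.$$

The last equation defines $c$, which is nonnegative by convexity. Note that $\mathcal L^\theta=\sum_kp^k\mathcal L^{\theta^k}$. If the weights take only the values 0 and 1, we say that $\theta$ *switches* between $\theta^1,\dots,\theta^n$.

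We first approximate an arbitrary control by switching controls.

LEMMA 4.1. *Let $\theta^*$ be an admissible control. Then an admissible Markov control exists. Given any such control $\theta^0$, there are controls $\theta^{(n)}$ with the following properties.*

(a) *$\theta^{(n)}$ switches between finitely many admissible Markov controls. At every $x$, each of these either equals $\theta^0(x)$ or has rate at most $n$.*

(b) *$Z^{\theta^{(n)}}\to Z^{\theta^*}$ and $A^{\theta^{(n)}}\to A^{\theta^*}$ locally uniformly in probability.*

PROOF. Put

$$d_x(\theta,\theta'):=\langle\phi-\phi',a(x)(\phi-\phi')\rangle+\int(\sqrt\psi-\sqrt{\psi'})^2K(x,d\xi)+|c-c'|.$$

The actions of finite rate at $x$ form a separable space under the pseudometric $d_x^{1/2}$, and $h(x,\cdot)$ is continuous on it.

Take a Borel version of $\theta^*$. Since $\mathbb R_+\times\Omega$ is a standard Borel space, there is a Borel map $\Phi(x,u)$ with the following property: for $u$ uniform on $[0,1]$, $\Phi(x,u)$ has the conditional law of $(t,\omega)$ under $\bar{\mathbb P}$, given $X_{t-}(\omega)=x$. Let $u_1,u_2,\dots$ be independent and uniform, and set

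$$\theta^k(x):=\theta^*(\Phi(x,u_k)).$$

An i.i.d. sequence in a separable space is almost surely dense in the support of its law. By Fubini's theorem we can therefore fix $(u_k)$ such that, for $m$-almost all $x$, every $\theta^k(x)$ belongs to $C(x)$ and has finite rate, and

$$\inf_kd_{X_{t-}}(\theta^k(X_{t-}),\theta^*_t)=0\qquad\text{a.e.}\tag{4.1}$$

At each $x$, select the first $\theta^k(x)$ whose rate is within 1 of $\inf_jh(x,\theta^j(x))$. By (4.1), the rate of this selection along $X$ is at most $h^{\theta^*}+1$. So it is an admissible Markov control.

Now let $\theta^0$ be given. Let $\theta^{k,n}(x)$ equal $\theta^k(x)$ if this action has rate at most $n$, and $\theta^0(x)$ otherwise. Let $\theta^{(n)}_t$ be the first of $\theta^0,\theta^{1,n},\dots,\theta^{n,n}$ that is closest to $\theta^*_t$. Then (a) holds.

The distance $d(\theta^{(n)},\theta^*)$ tends to zero a.e. and is at most $2h^{\theta^0}+2h^{\theta^*}$. Hence its integral over $[0,T]$ tends to zero almost surely. By dominated convergence, $A^{\theta^{(n)}}\to A^{\theta^*}$. With $e_n:=\sqrt{\psi^{(n)}}-\sqrt{\psi^*}$, we have

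$$\psi^{(n)}-\psi^*=2e_n\sqrt{\psi^*}\,1_{\{\psi^*\le4\}}+\big(e_n^2+2e_n\sqrt{\psi^*}\,1_{\{\psi^*>4\}}\big).$$

Almost surely, on $[0,T]$, the first term tends to zero in $L^2(\nu)$ and the second in $L^1(\nu)$. Thus $N^{\theta^{(n)}}\to N^{\theta^*}$ in the semimartingale topology, and the stochastic exponentials converge. □

Next we remove the dependence of the weights on the past.

LEMMA 4.2. *Let $\theta$ be a mixture of Markov controls $\theta^1,\dots,\theta^n$. Let $\sigma$ be a stopping time and $B\in\mathcal F_\sigma$ a subset of $\{\sigma<\infty\}$. Then there is a mixture $\hat\theta$ of the same controls, with Borel weights $\hat p^k(X_-)$, such that*

$$\mathbb E[1_BD^\theta_\sigma V^{\theta,g}_\sigma]=\mathbb E[1_BD^\theta_\sigma V^{\hat\theta,g}_\sigma]\tag{4.2}$$

*for all Borel $g:E_\Delta\to[0,1]$. Moreover, there is a Markov control $\tilde\theta$ with $\tilde\theta(x)\in\{\theta^1(x),\dots,\theta^n(x)\}$ and $V^{\tilde\theta}\ge V^{\hat\theta}$.*

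PROOF. Put $w_t:=1_B1_{\{t>\sigma\}}D^\theta_t$. Let $\hat p^k(X_t)$ be the conditional expectation of $p^k_t$ given $X_t$ under the finite measure $w\,dt\,d\mathbb P$. We choose versions that are nonnegative and sum to one everywhere. Abbreviate $h:=h^\theta$ and $\hat h:=h^{\hat\theta}$. By (3.1),

$$\mathbb E\int w\hat h\,dt=\mathbb E\int wh\,dt<\infty.$$

Let $V:=V^{\hat\theta,g}$. By Lemmas 3.2(a) and 3.3, the processes

$$F^k:=\mathcal L^{\theta^k}V=-g(X)+\Gamma(V,\theta^k)-\Gamma(V,\hat\theta)-\varepsilon(h^{\theta^k}-\hat h)V$$

are Markovian, and $\sum_k\hat p^kF^k=-g(X)$. By (3.3), with an absolute constant $c_0$,

$$\sum_kp^k|F^k|\le q/8+c_0(1+h+\hat h).\tag{4.3}$$

We claim that $\mathbb E\int wq\,dt<\infty$. Itô's formula gives

$$\mathcal L^\theta(V^2)=2V\mathcal L^\theta V+(1+\varepsilon h)V^2+\langle z,az\rangle+\int U^2\psi\,dK.$$

Since $1\le2\psi+2(\sqrt\psi-1)^2$ and $|U|\le1$, the last two terms add up to at least $q/2-h$. Together with (4.3), this yields

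$$\mathcal L^\theta(V^2)\ge q/4-(2c_0+1)(1+h+\hat h).$$

By (3.4), $\mathbb E\int_0^{\tau_j}w\,\mathcal L^\theta(V^2)\,dt\le1$ along a localizing sequence $(\tau_j)$. The claim follows.

Thus $w\sum_kp^k|F^k|$ is integrable. Since $\sup D^\theta$ is integrable and $D^\theta_\infty=0$, we obtain from (3.4) that

$$\mathbb E[1_BD^\theta_\sigma V_\sigma]=-\mathbb E\int w\sum_kp^kF^k\,dt=-\mathbb E\int w\sum_k\hat p^kF^k\,dt=\mathbb E\int w\,g(X)\,dt.$$

This is (4.2).

Finally take $g=1$, and let $\tilde\theta(x)$ be the first $\theta^k(x)$ for which the Borel function representing $F^k$ is largest at $x$. Then $\mathcal L^{\tilde\theta}V\ge\sum_k\hat p^kF^k=-1$. By Lemma 3.2(b), $V^{\tilde\theta}\ge V$. □

The control $\hat\theta$ depends on $\sigma$. We now produce a single Markov control whose value is close to one along most paths.

LEMMA 4.3. *Suppose that an admissible proper control $\theta^*$ exists. For all $T>0$ and $\delta\in(0,1)$, there are $\varepsilon\in(0,1]$ and an admissible Markov control $\theta$ such that*

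$$\mathbb P\big[V^\theta_t\ge1-\delta\text{ for all }t\le T\big]>1-\delta.$$

PROOF. By Lemma 3.2(d), we can fix $\varepsilon$ so that

$$\mathbb P\big[V^{\theta^*}_t>1-\delta\text{ for all }t\le T\big]>1-\delta.\tag{4.4}$$

For an admissible Markov control $\theta$, put $\sigma_\theta:=\inf\{t:V^\theta_t<1-\delta\}$. This family of stopping times is nonempty by Lemma 4.1 and upward directed by Lemma 3.4. Let $\sigma$ be its essential supremum. We show in three steps that

$$V^\theta_\sigma\le1-\delta\qquad\text{on }\{\sigma<\infty\}\tag{4.5}$$

holds for $\theta=\theta^*$.

First, let $\theta$ be an admissible Markov control. By Lemma 3.4, there are admissible Markov controls $\theta_n$ with $V^{\theta_n}\ge V^\theta$ and $\sigma_n:=\sigma_{\theta_n}\uparrow\sigma$. On $\{\sigma<\infty\}$, right-continuity gives

$$V^\theta_{\sigma_n}\le V^{\theta_n}_{\sigma_n}\le1-\delta.$$

A regular process is quasi-left-continuous, because $\nu$ has no atoms in time. Hence (4.5) holds for $\theta$.

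Second, let $\theta$ switch between finitely many admissible Markov controls. Apply Lemma 4.2 with $B:=\{\sigma<\infty,\ V^\theta_\sigma>1-\delta\}$. The control $\tilde\theta$ is admissible, so the first step gives

$$\mathbb E[1_BD^\theta_\sigma V^\theta_\sigma]\le\mathbb E[1_BD^\theta_\sigma V^{\tilde\theta}_\sigma]\le(1-\delta)\,\mathbb E[1_BD^\theta_\sigma].$$

Therefore $\mathbb P[B]=0$, and (4.5) holds for $\theta$.

Third, take the controls of Lemma 4.1, and pass to a subsequence along which $D^{\theta^{(n)}}\to D^{\theta^*}$ locally uniformly, almost surely. On $\{\sigma<\infty\}$, Fatou's lemma gives

$$D^{\theta^*}_\sigma V^{\theta^*}_\sigma\le\liminf_nD^{\theta^{(n)}}_\sigma V^{\theta^{(n)}}_\sigma\le(1-\delta)D^{\theta^*}_\sigma.$$

This proves (4.5) for $\theta^*$. By (4.4), $\mathbb P[\sigma>T]>1-\delta$. Hence $\mathbb P[\sigma_n>T]>1-\delta$ for large $n$. □

The last lemma allows us to adopt a Markov control permanently in the states where its value exceeds $1/2$.

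LEMMA 4.4. *Let $\theta^*$ be an admissible proper control and $\theta$ an admissible Markov control. Write $V:=V^\theta=v(X)$ a.e., and define*

$$C'(x):=\begin{cases}\{\theta(x)\},&\text{if }v(x)>1/2,\\ C(x),&\text{otherwise.}\end{cases}$$

*Then there is a proper control that is admissible for $C'$.*

PROOF. Set $\tau_0:=0$ and

$$\sigma_j:=\inf\{t\ge\tau_j:V_t>1/2\},\qquad\tau_{j+1}:=\inf\{t\ge\sigma_j:V_t<1/4\}.$$

Since $V$ is càdlàg, $\tau_j\to\infty$. Let $\theta'$ equal $\theta^*$ on $(\tau_j,\sigma_j]$ and $\theta$ on $(\sigma_j,\tau_{j+1}]$. This control is admissible for $C'$. Write $Z':=Z^{\theta'}$.

We have $V\ge1/2$ at $\sigma_j$, $V\ge1/4$ on $[\sigma_j,\tau_{j+1})$, and $V\le1/4$ at $\tau_{j+1}$. On $[\sigma_j,\tau_{j+1}]$, $Z'$ is an $\mathcal F_{\sigma_j}$-measurable multiple of $Z^\theta$. Lemma 3.2(c) therefore gives

$$\mathbb E\Big[\frac34e^{-\tau_{j+1}}Z'_{\tau_{j+1}}+\frac\varepsilon4\int_{\sigma_j}^{\tau_{j+1}}e^{-s}Z'_sh^{\theta'}_s\,ds\Big]\le\frac12\mathbb E[e^{-\sigma_j}Z'_{\sigma_j}]\le\frac12\mathbb E[e^{-\tau_j}Z'_{\tau_j}],\tag{4.6}$$

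where $e^{-\infty}:=0$. In particular, $\mathbb E[e^{-\tau_j}Z'_{\tau_j}]\le(2/3)^j$.

Fix $T$. Since $\theta^*$ is proper, $\mathbb EZ'_{\sigma_j\wedge T}=\mathbb EZ'_{\tau_j\wedge T}$. By (4.6) and Lemma 3.1, $\mathbb EZ'_{\tau_{j+1}\wedge T}=\mathbb EZ'_{\sigma_j\wedge T}$. So all these expectations equal one, and

$$\mathbb EZ'_T\ge1-\mathbb E[Z'_{\tau_j}1_{\{\tau_j\le T\}}]\ge1-e^T(2/3)^j.$$

Letting $j\to\infty$ shows that $\theta'$ is proper. □

*Proof that* (i) *implies* (ii). Put $C_0:=C$. Suppose that $C_{n-1}$ has an admissible proper control. Apply Lemma 4.3 to $C_{n-1}$ with $T=n$ and $\delta=4^{-n}$. This gives $\varepsilon_n$ and a Markov control $\theta_n$, with value process $V^n=v_n(X)$ a.e. Let $O_n:=\{v_n>1/2\}$, and let $C_n$ be the constraint obtained from $C_{n-1}$ and $\theta_n$ in Lemma 4.4. By that lemma, the induction continues.

By construction, $\theta_k=\theta_n$ holds $m$-a.e. on $O_n$ for all $k\ge n$. So there is a Borel function $\theta$ that agrees with $\theta_n$ $m$-a.e. on $O_n$, for every $n$. Let

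$$\tau_n:=\inf\{t:V^n_t\le1/2\}.$$

Then $X_t\in O_n$ a.e. on $\{t<\tau_n\}$. Since $\mathbb P[\tau_n<n]\le4^{-n}$, we have $\tau_n\to\infty$ almost surely. It follows that $\theta$ is a Markov control, that it is admissible for $C$, and that $Z^\theta=Z^{\theta_n}$ on $[0,\tau_n]$.

Since $\mathcal F_0$ is trivial, $V^n_0\ge1-4^{-n}$. Lemma 3.2(c), applied to $\theta_n$, gives

$$\mathbb E\Big[e^{-\tau_n}Z^\theta_{\tau_n}+\varepsilon_n\int_0^{\tau_n}e^{-s}Z^\theta_sh^\theta_s\,ds\Big]\le2\cdot4^{-n}.$$

By Lemma 3.1, $\mathbb EZ^\theta_{\tau_n\wedge T}=1$ for every $T$. Hence $\mathbb EZ^\theta_T\ge1-2e^T4^{-n}$ for all $n$, and $\theta$ is proper.

*Proof that* (ii) *implies* (iii). Let $\theta$ be an admissible proper Markov control. By Lemma 3.2(d), we can choose $\varepsilon_n\downarrow0$ so that the corresponding value processes $V^n$ of $\theta$ satisfy $1-V^n_0\le4^{-n}$. By the maximal inequality, the supermartingales $R^n$ of Lemma 3.2(c) are almost surely uniformly summable.

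Thus $W:=\sum_n(1-V^n)$ is càdlàg and Markovian, and

$$e^{-t}Z^\theta_tW_t+\int_0^te^{-s}Z^\theta_sh^\theta_s\sum_n\varepsilon_nV^n_s\,ds$$

is a supermartingale. If $W<j/2$, then $V^n>1/2$ for some $n\le j$. Hence $\sum_n\varepsilon_nV^n\ge\kappa(W)$ with $\kappa(u):=\varepsilon_{\lfloor2u\rfloor+1}/2$. This gives (iii) with $\lambda=1$.

*Proof that* (iii) *implies* (ii). The process (2.1) is nonnegative, hence a supermartingale. With $\tau_n:=\inf\{t:W_t\ge n\}$, we get

$$\mathbb E\Big[n\,Z^\theta_{\tau_n}1_{\{\tau_n\le T\}}+\kappa(n)\int_0^{\tau_n\wedge T}Z^\theta_sh^\theta_s\,ds\Big]\le e^{\lambda T}W_0.$$

By Lemma 3.1, $\mathbb EZ^\theta_{\tau_n\wedge T}=1$. Therefore $\mathbb EZ^\theta_T\ge1-e^{\lambda T}W_0/n$, and $\theta$ is proper.

Clearly (ii) implies (i), and the Markov property was shown in Lemma 3.3. This completes the proof of Theorem 2.4. □

**5. Prescribed prices.** For martingale measures the constraint is convex, and Theorem 2.4 can be strengthened. Fix a horizon $T$, and let $\mathcal Q$ be the set of equivalent local martingale measures for $Y$ on $\mathcal F_T$. We write $\|\cdot\|$ for the total variation norm.

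THEOREM 5.1. *Let $\mathbb Q\in\mathcal Q$ and $\delta\in(0,1)$. Let $g_1,\dots,g_j$ be bounded Borel functions and $T_1,\dots,T_j\le T$. Then there exists $\hat{\mathbb Q}\in\mathcal Q$, with a kernel depending only on $(t,X_{t-})$, such that*

$$\mathbb E_{\hat{\mathbb Q}}[g_i(X_{T_i})]=\mathbb E_{\mathbb Q}[g_i(X_{T_i})],\qquad i=1,\dots,j,$$

*and*

$$\sup_{t\le T}\|\hat{\mathbb Q}\circ X_t^{-1}-\mathbb Q\circ X_t^{-1}\|\le\delta.$$

PROOF. We work with the space-time process, and all controls equal $(0,1,0)$ after $T$. Corollary 2.6 provides $\mathbb Q^0\in\mathcal Q$ with a Markov kernel $(\phi^0,\psi^0)$.

Proposition 2.1 holds under $\mathbb Q^0$, with $M-\int a\phi^0dt$ and $\psi^0K$ in place of $M$ and $K$. Part (a) is Girsanov's theorem, part (b) is [19], III.5.24, and part (c) follows from Bayes' rule and the additivity of the logarithm of the density. A kernel that is Markov relative to $\mathbb Q^0$ is Markov relative to $\mathbb P$. We may therefore assume that $\mathbb P\in\mathcal Q$.

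Let $C$ be the local martingale constraint from the proof of Corollary 2.6. Let $\mathcal Q_b$ consist of the measures defined by mixtures of admissible Markov controls for which $h-c$ is bounded. These mixtures are proper by Lemma 3.1, and $\mathcal Q_b\subset\mathcal Q$ because (2.3) is affine in $(\phi,\psi)$.

The set $\mathcal Q_b$ is convex, since a convex combination of two densities has as kernel a predictable convex combination of their kernels. It is also dense in $\mathcal Q$. To see this, apply Lemma 4.1 with a control $\theta^0$ whose kernel is $(0,1)$, and use Scheffé's lemma.

For $\mathbb Q'\in\mathcal Q$, let $p(\mathbb Q')\in\mathbb R^j$ be the vector of prices of the $j$ claims. We claim that $p(\mathbb Q)$ lies in the relative interior of $p(\mathcal Q)$.

Otherwise, some linear combination $G$ of the claims has a price that is not constant on $\mathcal Q$ and attains its maximum $\bar p$ at $\mathbb Q$. By the optional decomposition theorem [15], $G\le\bar p+(H\cdot Y)_T$ for a stochastic integral $H\cdot Y$ that is bounded below. By [1], this integral is a local martingale, hence a supermartingale, under every measure in $\mathcal Q$. Taking $\mathbb Q$-expectations shows that equality holds and that $H\cdot Y$ is a $\mathbb Q$-martingale. So $H\cdot Y$ is bounded, and $G$ has price $\bar p$ under every measure in $\mathcal Q$. This is a contradiction.

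The convex set $p(\mathcal Q_b)$ is dense in $p(\mathcal Q)$, so it contains the relative interior of $p(\mathcal Q)$. Put $\eta:=\delta/4$, and choose $\mathbb Q_1\in\mathcal Q_b$ so close to $\mathbb Q$ that $\|\mathbb Q_1-\mathbb Q\|\le\delta/2$ and

$$p(\mathbb Q)+\frac{1-\eta}{\eta}\big(p(\mathbb Q)-p(\mathbb Q_1)\big)=p(\mathbb Q_2)\qquad\text{for some }\mathbb Q_2\in\mathcal Q_b.$$

Then $\mathbb Q':=(1-\eta)\mathbb Q_1+\eta\,\mathbb Q_2$ belongs to $\mathcal Q_b$, has the same prices as $\mathbb Q$, and satisfies $\|\mathbb Q'-\mathbb Q\|\le\delta$.

Finally, change the $c$-components of the Markov controls that make up $\mathbb Q'$, so that all their rates equal one constant $n$. This does not affect any density. Lemma 4.2, with $\sigma=0$, $B=\Omega$ and $\varepsilon=1$, gives $\hat{\mathbb Q}\in\mathcal Q_b$ with a Markov kernel and

$$\int_0^\infty e^{-(1+n)t}\,\mathbb E_{\hat{\mathbb Q}}[g(t,X_t)]\,dt=\int_0^\infty e^{-(1+n)t}\,\mathbb E_{\mathbb Q'}[g(t,X_t)]\,dt$$

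for all bounded Borel $g$. So $X_t$ has the same law under $\hat{\mathbb Q}$ and $\mathbb Q'$ for almost all $t$, and by right-continuity for all $t$. □

**6. Examples.** The first example shows that the smallest admissible kernel need not be proper. An earlier example of this phenomenon is in [10].

EXAMPLE 6.1. Let $B$ and $B'$ be independent Brownian motions, $|\rho|<1$ and $\bar\rho:=\sqrt{1-\rho^2}$. Consider

$$dY=k\,dt+\sqrt v\,dB,\qquad dv=(b_0+b_1v)\,dt+\sqrt v\,(\rho\,dB+\bar\rho\,dB'),\qquad v_0>0.$$

Assume $b_0\ge1/2$, so that $v$ stays positive, and $0\le b_0-\rho k<1/2$. In terms of $(B,B')$, the admissible kernels are $(-k/\sqrt v,\,y)$ with $y$ arbitrary.

The smallest kernel has $y=0$. It replaces $b_0$ by $b_0-\rho k$, for which $v$ reaches zero with positive probability. By [4], Remark 2.6, its density is a strict local martingale.

The choice $y=\rho k/(\bar\rho\sqrt v)$ leaves the dynamics of $v$ unchanged and has rate $h=k^2/(\bar\rho^2v)$. For $w:=v-\log v$ we have

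$$w\ge1,\qquad v\le2w,\qquad 1/v\le e^w,\qquad\tilde{\mathcal A}w\le b_0-b_1+b_1v.$$

So (2.2) holds with $\kappa(u)=e^{-u}$ and large $\lambda$, and this Markov control is proper.

The second example shows that $\delta=0$ is impossible in Theorem 5.1. In particular, Theorem 2.4 cannot be obtained by projecting the given measure onto a Markov measure with the same marginals.

EXAMPLE 6.2. Let $X$ jump between 0 and 1 at rate one, and let $T=1$ and $Y=0$. Then every equivalent measure belongs to $\mathcal Q$. Put $I_n:=(1-2^{-n},1-2^{-n-1})$ for $n\ge1$.

Choose $\mathbb Q_n\sim\mathbb P$ with bounded, positive, deterministic jump rates that equal one outside $I_n$. Inside $I_n$, let the rates favor the two states alternately, so strongly and so often that $t\mapsto\mathbb Q_n[X_t=1]$ has variation at least $n2^n$ on $I_n$. Let

$$\mathbb Q:=\sum_n2^{-n}\mathbb Q_n.$$

Then $\mathbb Q\sim\mathbb P$. The function $t\mapsto\mathbb Q[X_t=1]$ has variation at least $n-1$ on $I_n$, and hence infinite variation on $[1/2,1]$.

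Now let $\hat{\mathbb Q}\sim\mathbb P$ have jump rates $\psi(t,x)$. Under $\mathbb P$, the process stays in either given state throughout $[1/2,1]$ with positive probability. Therefore $\int_{1/2}^1\psi(t,x)\,dt<\infty$ for $x=0,1$. By the forward equation, $t\mapsto\hat{\mathbb Q}[X_t=1]$ has finite variation on $[1/2,1]$. So $\hat{\mathbb Q}$ and $\mathbb Q$ do not have the same marginals.

## APPENDIX

PROOF OF PROPOSITION 2.1. By well-posedness and [14], Theorems 4.4.2 and 4.4.6, there is a Borel family $(\mathbb P_x)$ such that

$$\mathbb E[F\circ\vartheta_t\mid\mathcal F_t]=\mathbb E_{X_t}[F]$$

for all $t$ and all Borel $F\ge0$. Every $\mathcal H$-measurable function is a.e. of the form $F\circ\vartheta_t$. This proves (c).

By [4], Proposition 3.2, $X$ stopped before explosion is a semimartingale once $\Delta$ is identified with a point outside $E$. Its jump measure has compensator $\nu$, and its continuous martingale part has bracket $\int\alpha(X_t)\,dt$. Since $a$ is bounded, $M$ extends continuously to the explosion time, and we keep it constant afterwards.

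For $f\in C_c^2$, the martingale $M^f:=f(X)-f(X_0)-\int\mathcal Af(X_t)\,dt$ is also continuous at the explosion time and constant afterwards. So formula (4.5) of [4] gives

$$M^f=(r^{-1}\nabla f)(X)\cdot M+\big(f(X_-+\xi)-f(X_-)\big)*(J-\nu).\tag{A.1}$$

The process $M^f$ is additive by definition. The closure properties at the start of the proof of Lemma 3.3 do not involve $M$, and they show that the continuous part $M^{f,c}$ is additive. Partition $E$ into bounded Borel sets $B_k$, and choose $f_{ik}\in C_c^2$ equal to the $i$th coordinate near $B_k$. Then

$$M^i=\sum_k(r1_{B_k})(X_-)\cdot M^{f_{ik},c}$$

is additive. This proves (a).

Since $\mathbb P$ is the only solution from $x_0$, it is extremal. By the Jacod–Yor theorem ([18], Theorem 11.2), the martingales $M^f$ generate, as a stable subspace, all $H^1$-martingales that start at zero. The $H^1$-martingales of the form $z\cdot M+U*(J-\nu)$ form a stable subspace ([18], Chapter IV). Hence (b) follows from (A.1) by localization. □
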